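\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Local limits of $p$-adic matrix products without independent entries or invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

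\begin{document}

\begin{abstract}
We prove that the local limit which Van Peski found for products of Haar-distributed $p$-adic matrices is universal for independent factors of very general law, with no independence of entries and no invariance. We assume only that the kernels of the factors modulo $p$ do not concentrate on linear subspaces, and that the total number of lines in these kernels obeys a law of large numbers. The number of factors may be exponential in the matrix size, and convergence holds jointly across times. Examples include symmetric and alternating matrices, graph Laplacians and, with polynomially many factors, random regular graphs. For invariant factors we show that the law of large numbers is also necessary, and give a L\'evy--Khintchine formula for all other limits of the corank. The main tool is the polynomial Freiman--Ruzsa theorem.
\end{abstract}

\maketitle

\tableofcontents

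\section{Introduction}

\subsection{Preface.} Fix a prime $p$ and put $t=1/p$. Invertible row and column operations bring any $A\in\Mat_N(\Z_p)$ to diagonal form with entries $p^{\SN(A)_i}$, where $\infty\ge\SN(A)_1\ge\dots\ge\SN(A)_N\ge0$. These \emph{singular numbers} determine the cokernel of $A$, and play the role of logarithms of singular values. We write $\bar A$ for the reduction modulo $p$ and
\[
\SN(A)'_j:=\#\{i:\SN(A)_i\ge j\},\qquad\text{so that}\qquad \SN(A)_1'=\corank\bar A .
\]
Van Peski \cite{VPlocal} studied products of $s$ independent additive Haar matrices as $s$ and $N-\log_ps$ go to $\infty$. The numbers $\SN(A_s\cdots A_1)'_j$ then stay within $O(1)$ of $\log_ps$, and their fluctuations are described by a new random sequence $\cL_{t,\chi}=(\cL^{(j)}_{t,\chi})_{j\ge1}$ with a parameter $\chi>0$. This is the $p$-adic counterpart of the bulk and soft edge limits of complex matrix products. He found the same limit in two other solvable models and predicted that it is universal. Its dynamical extension, the \emph{reflecting Poisson sea}, was constructed in \cite{VPsea}.

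Universality for products has since been studied under two kinds of hypotheses. The first is \emph{independence of entries}. Nguyen--Van Peski treated fixed $s$ in \cite{NVfixed}, and obtained the limit $\cL_{t,\chi}$ for $s\le e^{(\log N)^{1-\eps}}$ in \cite{NVgrow}. M\'esz\'aros \cite{Mblock} reached $s=e^{o(N)}$ and found the same limit for block triangular matrices. Recently Lvov \cite{Lvov} compared the whole sequence of cokernels with the Haar case in total variation, for $s\le e^{cN}$. In these results on products, each single factor already has the cokernel statistics of a Haar matrix.

The second hypothesis is \emph{invariance under $\GL_N(\Z_p)$}. Here \cite[Theorem 1.4]{VPsea} shows that the dynamics are universal, provided the product is started from an initial matrix whose singular numbers are unbounded near the observation point. This excludes the product $A_s\cdots A_1$ itself, and it is conjectured there that the restriction can be removed. Outside of these two classes, for instance for symmetric factors, we know of no result.

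In this work we show that neither kind of structure is needed. The limit appears for any independent factors whose kernels modulo $p$ are spread out, in a coordinate-free sense. Time is measured by the number of lines in these kernels, and the factors affect the limit in no other way. We begin with some concrete consequences over $\F_p$.

\subsection{Matrix products over $\F_p$.} With the notation $(a;t)_n=\prod_{i=0}^{n-1}(1-at^i)$, the first coordinate of $\cL_{t,\chi}$ has law
\begin{equation}\label{eq:L1}
\Pr(\cL^{(1)}_{t,\chi}=x)=\frac1{(t;t)_\infty}\sum_{m\ge0}\frac{(-1)^mt^{\binom m2}}{(t;t)_m}\,e^{-\chi t^{x-m}},\qquad x\in\Z .
\end{equation}
The law of $\cL_{k,t,\chi}:=(\cL^{(j)}_{t,\chi})_{j\le k}$ is given explicitly in \cite[Theorem 6.1]{VPlocal}. Multiplying $\chi$ by $p$ shifts all coordinates by $1$.

\begin{cor}\label{cor:examples}
Let $A_1,A_2,\dots$ be independent copies of one of the following $N\times N$ integer matrices. In (i)--(iii) the entry law is fixed and nonconstant modulo $p$.
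\begin{enumerate}
\item[(i)] A matrix with iid entries.
\item[(ii)] A symmetric matrix with iid entries on and above the diagonal.
\item[(iii)] An alternating matrix with iid entries above the diagonal.
\item[(iv)] The reduced Laplacian of an Erd\H{o}s--R\'enyi graph on $N+1$ vertices, with fixed edge probability in $(0,1)$.
\item[(v)] The adjacency matrix of a union of $d$ independent uniform permutations, or of $d$ independent uniform perfect matchings, where $d\ge3$ is fixed and $p\nmid 2d$.
\end{enumerate}
Put $\kappa=p/(p-1)$ in case (iii) and $\kappa=1/(p-1)$ otherwise. Let $s_N\to\infty$, with $s_N\le p^{cN}$ for a suitable constant $c>0$ in cases (i)--(iv), and $s_N=o(N^{d/2-1})$ in case (v). Then
\[
d_{TV}\big(\corank(\bar A_{s_N}\cdots\bar A_1),\ \cL^{(1)}_{t,\kappa s_N}\big)\to0 .
\]
\end{cor}

Case (i) follows from \cite{Lvov,VPlocal}, and the others appear to be new. Note that a single matrix in (ii), (iii) or (iv) does not have the corank distribution of a uniform matrix. For a single matrix these ensembles lie in different universality classes, and the classes merge under multiplication.

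\subsection{Universal local limits over $\Z_p$.} For $A\in\Mat_N(\Z_p)$ let
\[
X(A):=\corank\bar A,\qquad \ell(A):=\frac{p^{X(A)}-1}{p-1},
\]
so $\ell(A)$ is the number of lines in $\ker\bar A$. When $X(A)\ge m$, a \emph{kernel $m$-frame} of $A$ is a uniformly random linearly independent $m$-tuple of vectors in $\ker\bar A$, regarded as a point of $\F_p^{mN}$.

\begin{defi}\label{def:nc}
A random matrix $A$ satisfies $L(\beta)$ if $\Pr(\phi\bar A=0)\le p^{-\beta N}$ for every nonzero row vector $\phi\in\F_p^N$. It satisfies $R_m(\delta,\eps)$ if, for every subspace $W\subset\F_p^{mN}$ of codimension at least $\delta N$,
\[
\Pr\big(X(A)\ge m\text{ and the kernel $m$-frame lies in }W\big)\le p^{-\eps N}.
\]
\end{defi}

\begin{defi}\label{def:clock}
For each $N$ let $A_1,\dots,A_{s_N}\in\Mat_N(\Z_p)$ be independent, with laws which may depend on both the index and $N$. Take integers $r_N\to\infty$ and $s_N^{(1)}\le\dots\le s_N^{(n)}=s_N$, and reals $0<\chi_1\le\dots\le\chi_n$. The \emph{clock condition} holds if, in probability,
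\begin{equation}\label{eq:clock}
p^{-r_N}\max_{i\le s_N}\ell(A_i)\to0\qquad\text{and}\qquad p^{-r_N}\sum_{i\le s_N^{(a)}}\ell(A_i)\to\chi_a\quad(1\le a\le n).
\end{equation}
\end{defi}

The limit is a process $\cY(\chi)=(\cY_j(\chi))_{j\ge1}$, defined in Section \ref{sec:limit}. It records the columns of the reflecting Poisson sea with flat initial condition, and $\cY(\chi)$ has the law of $\cL_{t,\chi}$. The following is our main result.

\begin{thm}\label{thm:main}
For any $0<\delta<\beta\le1$ and $\eps>0$ there is $c=c(p,\beta,\delta,\eps)>0$ with the following property. Suppose that every $A_i$ satisfies $L(\beta)$, $R_1(\delta,\eps)$ and $R_2(\delta,\eps)$, that the clock condition holds, and that $r_N\le cN$ and $s_N\le p^{cN}$. Then for every $k\ge1$,
\begin{equation}\label{eq:limit}
\Big(\SN(A_{s_N^{(a)}}\cdots A_1)'_j-r_N\Big)_{j\le k,\,a\le n}\ \to\ \big(\cY_j(\chi_a)\big)_{j\le k,\,a\le n}
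\end{equation}
in distribution. In particular, the limit at a single time is $\cL_{k,t,\chi}$.
\end{thm}

The hypotheses concern only the reductions $\bar A_i$, although the conclusion concerns the product modulo $p^k$. The higher digits of the entries are arbitrary. The hypotheses are also unchanged if deterministic invertible matrices are inserted anywhere in the product. As an example with no symmetry at all, $L$, $R_1$ and $R_2$ hold whenever $\bar A$ has density at most $p^{\theta N}$ with respect to the uniform measure, for a fixed $\theta<1/2$. A union bound gives $L(1-\theta)$ and $R_m(1/2,1/2-\theta)$.

\begin{rmk}\label{rmk:sharp}
The threshold $\delta<\beta$ is sharp. Write $\F_p^N=\langle e\rangle\oplus E\oplus F$ with $\dim F=\lceil\beta N\rceil$, where $\beta<1$. Let $\bar A=I-v\phi$, with $v$ uniform in $e+E$ and $\phi$ uniform in $e^*+F^*$. Then $X(A)=1$, so $R_2$ is vacuous. Moreover $L(\beta)$ holds, as does $R_1(\delta,(\delta-\beta)/2)$ for any $\delta>\beta$ and large $N$. But $\phi v=1$ for all values of $\phi$ and $v$, so every product has corank $1$.

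The condition $R_2$ cannot be dropped either. A uniform element of $\Mat_{N/2}(\F_{p^2})\subset\Mat_N(\F_p)$ satisfies $L(1)$ and $R_1(\delta,\delta)$ for every $\delta$, but all products have even corank.
\end{rmk}

For ensembles coming from graphs, the hypotheses reduce to a weak form of delocalization. Call $v\in\F_p^N$ \emph{$\alpha$-delocalized} if it takes each value on at most $(1-\alpha)N$ coordinates.

\begin{thm}\label{thm:exch}
For each $\alpha>0$ there is $c>0$ with the following property. Let the $A_i$ be independent copies of a matrix $A$ whose law is invariant under conjugation by permutation matrices, and let $s_N\to\infty$ with $s_N\le p^{cN}$. Suppose that $\ell(A)$ is uniformly integrable with $\E\ell(A)\to\kappa>0$. Suppose also that with probability $1-o(1/s_N)$, all nonzero vectors in the left and right kernels of $\bar A$ are $\alpha$-delocalized. Then for every $k$,
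\[
d_{TV}\big((\SN(A_{s_N}\cdots A_1)'_j)_{j\le k},\ \cL_{k,t,\kappa s_N}\big)\to0 .
\]
\end{thm}

All the ensembles of Corollary \ref{cor:examples} satisfy these hypotheses, so we obtain their full local statistics as well as the corank.

\subsection{The domain of attraction.} For invariant factors we can work in the whole range $N-r_N\to\infty$, and the clock condition turns out to be necessary.

\begin{thm}\label{thm:inv}
Let the $A_i$ be independent, with laws which are all invariant under left multiplication by $\GL_N(\Z_p)$, or all under right multiplication. Let $r_N\to\infty$ and $N-r_N\to\infty$.
\begin{enumerate}
\item The clock condition implies \eqref{eq:limit}.
\item Suppose that $\max_i\Pr(X(A_i)>r_N-C)\to0$ for every $C$, and that $X(A_{s_N}\cdots A_1)-r_N$ converges in distribution to a $\Z$-valued random variable $\mathcal Z$. Then there are $\chi\ge0$ and a measure $\Pi$ on $\Z$ with $\sum_y\min(1,p^y)\Pi(y)<\infty$ such that the law of $\mathcal Z$ is given by \eqref{eq:L1} with $e^{-\chi t^{x-m}}$ replaced by $e^{-\Phi(x-m)}$, where
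\begin{equation}\label{eq:LK}
\Phi(a)=\chi t^a+\sum_{y\in\Z}\Pi(y)\big(1-(t^{a-y+1};t)_\infty\big).
\end{equation}
Moreover, $\mathcal Z$ has the law of $\cL^{(1)}_{t,\chi_1}$ if and only if the clock condition holds with $n=1$ and limit $\chi_1$.
\end{enumerate}
\end{thm}

Part (1) proves the conjecture of \cite{VPsea} for the flat initial condition. It also weakens the tail bound $\Pr(X\ge x\mid X>0)\le Ct^{1.0001x}$ assumed there to the optimal condition. Part (2) locates $\cL^{(1)}_{t,\chi}$ among all possible limits, as the case of a pure drift in a L\'evy--Khintchine formula.

\subsection{Finitely many factors.} With a fixed number of factors the symmetry class of each one remains visible. However, their relative position is still universal, in analogy with asymptotic freeness.

\begin{thm}\label{thm:free}
Fix $s,k\ge1$ and $\beta>0$. Let $A_1,\dots,A_s$ be independent matrices satisfying $L(\beta)$, with $X(A_i)$ tight as $N\to\infty$. Suppose that for all $m\ge1$ and $\delta>0$ there is $\eps>0$ such that they satisfy $R_m(\delta,\eps)$ for large $N$. Let $U_i\in\GL_N(\Z_p)$ be independent Haar matrices. Then replacing each $A_i$ by $A_iU_i$ changes the law of
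\[
\big(\SN(A_i)'_j,\ \SN(A_i\cdots A_1)'_j\big)_{i\le s,\,j\le k}
\]
by $o(1)$ in total variation.
\end{thm}

The law after this replacement is explicit in terms of Hall--Littlewood polynomials \cite[Theorem 1.3]{VPlimits}. Thus Theorem \ref{thm:free} extends the universality for products in \cite{NVfixed} from iid entries to general factors.

\subsection{Techniques.} Multiplying $B$ on the left by $A$ changes the small singular numbers only when $\ker\bar A$ meets certain subspaces $V_1\subset V_2\subset\cdots$ attached to $B$. If $A$ is invariant, a kernel vector lies in $V_j$ with probability close to $t^{\operatorname{codim}V_j}$, and a Markov chain emerges. This picture, and the role of $p^X-1$ as a clock, come from \cite{VPsea}.

For general $A$ this probability can be far from $t^{\operatorname{codim}V_j}$, and the subspaces $V_j$ need not equidistribute. Instead, we note that a discrepancy forces the left kernel of $\bar B$ to contain a large Fourier coefficient of the law of the kernel vector. By $L(\beta)$, the left kernel of the product avoids any given set of size much less than $p^{\beta N}$. It therefore suffices to show that there are few large Fourier coefficients. We deduce this from $R_1$ and $R_2$ by the polynomial Freiman--Ruzsa theorem of Gowers--Green--Manners--Tao \cite{GGMT}, adapting the work of Ben-Sasson and Ron-Zewi \cite{BR} on approximate duality.

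The Markov chain approximation is accurate only once all of the first $k$ columns are close to $r_N$. A Lyapunov function shows that they get there quickly, and monotonicity shows that the earlier history is forgotten. We use no moment method, and exact formulas enter only to identify the limit. Our constants $c$ are small and we have not optimized them.

\subsection{Outline.} Section \ref{sec:background} contains the linear algebra, and Section \ref{sec:limit} defines the limit. In Section \ref{sec:criterion} we give a general criterion for convergence, and in Section \ref{sec:fourier} we bound the number of large Fourier coefficients. These are combined to prove Theorem \ref{thm:main} in Section \ref{sec:main}. Theorem \ref{thm:exch} and Corollary \ref{cor:examples} are proven in Section \ref{sec:examples}, Theorem \ref{thm:inv} in Section \ref{sec:inv}, and Theorem \ref{thm:free} in Section \ref{sec:free}.

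\section{$p$-adic matrix background}\label{sec:background}

For $B\in\Mat_N(\Z_p)$ let $\ker_jB$ and $\im_jB$ be its kernel and image on $(\Z/p^j)^N$. A vector is \emph{primitive} if it is nonzero modulo $p$. We identify characters of $(\Z/p^j)^N$ with row vectors, and write $\perp$ for annihilators. Define
\[
V_j:=\{v\in\F_p^N:p^{j-1}v\in\im_jB\},\qquad \tV_j:=\{u\in(\Z/p^2)^N:p^{j-2}u\in\im_jB\},
\]
the latter for $j\ge2$. Both families increase with $j$. It suffices to prove our theorems for $k\ge2$, and we assume this throughout.

\begin{lemma}\label{lem:linalg}
Let $A,B\in\Mat_N(\Z_p)$, and put $\la=\SN(B)'$, $\la^+=\SN(AB)'$ and $K=\ker\bar A$.
\begin{enumerate}
\item $V_j$ has codimension $\la_j$, and $\tV_k$ has index $p^{\la_{k-1}+\la_k}$. Every $\phi\in V_j^\perp$ satisfies $\phi\bar B=0$. Every nonzero element of $\tV_k^\perp$ has the form $\phi$ or $p\phi$, with $\phi$ primitive and $\bar\phi\bar B=0$.
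\item For all $j$ we have $\la^+_j\ge\la_j$ and
\begin{equation}\label{eq:increment}
\sum_{a\le j}(\la_a^+-\la_a)\ge\dim(K\cap V_j).
\end{equation}
\item Equality holds in \eqref{eq:increment} for $j=1$. It holds for all $j\le k$ unless $\tV_k\cap\ker_2A$ contains a primitive vector.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $B$ diagonal with entries $p^{\nu_a}$. Then $V_j$ is spanned by the $e_a$ with $\nu_a<j$. The group $\tV_k$ is cut out by the conditions $u_a=0$ when $\nu_a\ge k$ and $p\mid u_a$ when $\nu_a=k-1$. All the claims in (1) follow. The diagonal form also shows that $|\ker_jB|=p^{\la_1+\dots+\la_j}$, and that $\la_j$ is the dimension of the reduction of $\ker_jB$ modulo $p$. Since $\ker_jB\subset\ker_j(AB)$, we get $\la_j^+\ge\la_j$.

Let $Z_j=\ker_jA\cap\im_jB$. Then $|\ker_j(AB)|=|\ker_jB|\,|Z_j|$, and the $p$-torsion of $Z_j$ is $p^{j-1}(K\cap V_j)$. This gives \eqref{eq:increment}, with equality unless $Z_j$ has an element of order $p^2$. Such an element has the form $p^{j-2}u$, where $j\ge2$ and $u\in\tV_j\cap\ker_2A$ is primitive.
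\end{proof}

\section{The limiting process}\label{sec:limit}

Attach to each $i\in\Z$ an independent Poisson clock of rate $(1-t)t^{i-1}$. For integers $y=(y_1\ge\dots\ge y_k)$, define $Y^y(T)$ by $Y^y(0)=y$ and the following rule. When clock $i$ rings, the first coordinate which is less than $i$, if there is one, increases by $1$. Only the clocks $i>y_k$ matter, and their total rate is $t^{y_k}$. Thus $Y^y$ is a Markov chain in which coordinate $j$ jumps at rate
\[
t^{Y_j}-t^{Y_{j-1}},\qquad\text{with the convention }t^{Y_0}:=0 .
\]
Shifting the labels of the clocks shows that, as processes,
\begin{equation}\label{eq:scaling}
Y^{y+r}(p^rT)-r=Y^y(T)\quad\text{in distribution}.
\end{equation}
Write $[y]=(y,\dots,y)$ for $y\in\Z$. Then $Y^{[0]}(T)$ consists of the first $k$ conjugate parts of the walk $\mathcal S^{(\infty)}((p-1)T)$ of \cite{VPlocal}. In this notation, \cite[Proposition 10.4]{VPlocal} states that for each $T>0$,
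\begin{equation}\label{eq:input}
Y^{[0]}(p^CT)-C\to\cL_{k,t,T}\quad\text{in distribution as $C\to\infty$ through integers.}
\end{equation}

\begin{lemma}\label{lem:limit}
For $T>0$, the sequence $Y^{[-C]}(T)$ is almost surely constant for large $C$. Its limit $\cY(T)$ has the law of $\cL_{k,t,T}$, is nondecreasing in $T$, and is almost surely continuous at each fixed $T>0$. If $y_1\le-C$, then $\cY(T)\le Y^y(T)\le Y^{[-C]}(T)$ coordinatewise.
\end{lemma}

\begin{proof}
We first show that $y\le z$ implies $Y^y\le Y^z$, where all the chains use the same clocks. Suppose that $y\le z$ and $y_j=z_j$, and that clock $i$ would raise $y_j$. Then $z_j<i$, while $z_a\ge y_a\ge i$ for $a<j$. So the same ring raises $z_j$, and the order is preserved.

Hence $Y^{[-C]}(T)$ is nonincreasing in $C$. By \eqref{eq:scaling} and \eqref{eq:input} it converges in law to $\cL_{k,t,T}$, so it is eventually constant. Chains which agree at one time agree afterwards. Therefore on each interval $[T,\infty)$ with $T>0$, the process $\cY$ coincides with some $Y^{[-C]}$. The remaining claims follow from this and monotonicity.
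\end{proof}

The processes $\cY$ are consistent as $k$ varies. The monotone limit used here follows the construction of the reflecting Poisson sea in \cite{VPsea}. Comparing \cite[Theorem 1.2]{VPsea} with our Theorem \ref{thm:inv} for Haar matrices identifies $\cY_j(T/(p-1))$ with the index of the last path at height at least $j$ in the flat sea at time $T$.

\section{A criterion for convergence}\label{sec:criterion}

In this section we reduce \eqref{eq:limit} to three estimates on a single step. From now on we often drop the subscript $N$.

\subsection{The criterion.} Under the clock condition, there are sets of corank vectors $(x_1,\dots,x_s)$, of probability $1-o(1)$, such that any sequence of vectors drawn from them satisfies \eqref{eq:clock} deterministically. Conditioning on the coranks keeps the factors independent. It therefore suffices to prove \eqref{eq:limit} conditionally on an arbitrary such sequence, and we may first discard any further set of corank vectors of probability $o(1)$.

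So assume that $X(A_i)=x_i$ is deterministic, and write
\[
\ell_i=\ell(A_i),\qquad\tau_i=\ell_1+\dots+\ell_i,\qquad B_i=A_i\cdots A_1,\qquad\la(i)=(\SN(B_i)'_j)_{j\le k}.
\]
For $x_i\ge1$ let $\mu_i^{(1)}$ and $\mu_i^{(2)}$ be the laws of the kernel $1$-frame and $2$-frame of $A_i$, with $\mu_i^{(2)}=0$ if $x_i=1$. Define a measure on the primitive vectors of $(\Z/p^2)^N$ by
\[
\mu_i^{(3)}(u)=p^{-2x_i}\Pr(u\in\ker_2A_i).
\]
Each fiber of the reduction map $\ker_2A_i\to\ker\bar A_i$ has at most $p^{x_i}$ elements. Hence $\mu_i^{(3)}$ has mass at most $1$, and its pushforward $\bar\mu_i^{(3)}$ modulo $p$ satisfies
\begin{equation}\label{eq:dominated}
\bar\mu_i^{(3)}\le\mu_i^{(1)} .
\end{equation}

\begin{defi}
Let $\la=\la(i-1)$, and let $V_j,\tV_k$ be the groups attached to $B_{i-1}$. Step $i$ is \emph{$\theta$-regular} if $x_i=0$ or if
\[
|p^{\la_j}\mu_i^{(1)}(V_j)-1|\le\theta\ \ (j\le k),\qquad\mu_i^{(2)}(V_k\times V_k)\le2t^{2\la_k},\qquad\mu_i^{(3)}(\tV_k)\le2t^{2\la_k}.
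\]
This event is determined by $B_{i-1}$.
\end{defi}

\begin{prop}\label{prop:criterion}
Assume the clock condition with deterministic coranks. Suppose there are $\theta_N\to0$ and $M_N\to\infty$ such that, with probability $1-o(1)$, every step $i$ with $\la_1(i-1)\le r_N+M_N$ is $\theta_N$-regular. Then \eqref{eq:limit} holds.
\end{prop}

The proof uses the following lemma, in which $\Psi(\la):=\sum_{j\le k}p^{\la_j/2}$.

\begin{lemma}\label{lem:step}
Condition on $A_1,\dots,A_{i-1}$, and suppose that step $i$ is $\theta$-regular with $\theta\le1/2$. Write $\la=\la(i-1)$, $\la^+=\la(i)$, $x=x_i$, $\ell=\ell_i$ and $q=\ell t^{\la_k}$. Then
\begin{enumerate}
\item[(a)] $\E p^{\la_1^+}\le p^{\la_1}+2p\ell$;
\item[(b)] $\E\Psi(\la^+)\ge\Psi(\la)+c_p\,\ell\,t^{\max(x,\la_k)/2}$, for a constant $c_p>0$;
\item[(c)] $d_{TV}(\la^+,Y^\la(\ell))=O_{p,k}(\theta q+q^2)$.
\end{enumerate}
\end{lemma}

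\subsection{Proofs.}

\begin{proof}[Proof of Lemma \ref{lem:step}]
The case $x=0$ is trivial, so let $x\ge1$. Let $z_j$ be the number of lines in $\ker\bar A_i\cap V_j$, and let $w$ be the number of primitive vectors in $\tV_k\cap\ker_2A_i$. Since $p^x\le p\ell$, regularity gives
\begin{equation}\label{eq:moments}
|\E z_j-\ell t^{\la_j}|\le\theta\ell t^{\la_j},\qquad\E z_k(z_k-1)\le2p^2q^2,\qquad\E w\le2p^2q^2 .
\end{equation}
By Lemma \ref{lem:linalg}(3) we have $p^{\la_1^+}=p^{\la_1}(1+(p-1)z_1)$, which gives (a).

For (b), suppose first that $x\le\la_k$, so that $q\le1$. Then $\E z_k\ge q/2$ and $\E z_k^2=O_p(q)$. By Cauchy--Schwarz, $z_k>0$ with probability at least a constant times $q$. On this event some coordinate of $\la$ increases, by Lemma \ref{lem:linalg}(2). Then $\Psi$ increases by at least $(\sqrt p-1)p^{\la_k/2}$, and it never decreases. This gives (b) in this case.

Now suppose that $x>\la_k$. Since $\dim(\ker\bar A_i\cap V_j)\ge x-\la_j$, the bound \eqref{eq:increment} gives
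\[
\sum_{a\le j}\la_a^+\ge\sum_{a\le j}\la_a+\max(x-\la_j,0)\qquad(j\le k).
\]
The right side is the sum of the $j$ largest numbers among $\la_1,\dots,\la_{k-1},x$. So $\la^+$ weakly majorizes this list. As $y\mapsto p^{y/2}$ is convex and increasing,
\[
\Psi(\la^+)-\Psi(\la)\ge p^{x/2}-p^{\la_k/2}\ge(1-p^{-1/2})p^{x/2}\ge(1-p^{-1/2})\,\ell\,t^{x/2}.
\]

For (c), let $\mathcal B$ be the event that $z_k\ge2$ or $w\ge1$. By \eqref{eq:moments}, both $\Pr(\mathcal B)$ and $\E[z_k;\mathcal B]$ are $O_p(q^2)$. Off $\mathcal B$ we have $0=:z_0\le z_1\le\dots\le z_k\le1$, and Lemma \ref{lem:linalg}(3) gives $\la_j^+-\la_j=z_j-z_{j-1}$. Hence
\[
\Pr(\la^+=\la+e_j)=\ell(t^{\la_j}-t^{\la_{j-1}})+O_p(\theta q+q^2),
\]
and any other change has probability $O_p(q^2)$. The same estimates hold for $Y^\la(\ell)$, whose total jump rate never exceeds $t^{\la_k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
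Let $\sigma$ be the least $i\ge0$ for which step $i+1$ is not $\theta_N$-regular, and let $\sigma=s$ if there is none. This is a stopping time, and Lemma \ref{lem:step}(a) gives
\begin{equation}\label{eq:upper}
\E p^{\la_1(i\wedge\sigma)}\le1+2p\tau_i .
\end{equation}
Since $\tau_s=O(p^r)$, we get $\Pr(\la_1(\sigma)>r+M_N)\to0$. By hypothesis it follows that $\sigma=s$ with probability $1-o(1)$.

Fix $T_0\in(0,\chi_1)$ and integers $C'>C>0$. Let $i_0$ be the first index with $\tau_{i_0}\ge T_0p^r$, so $p^{-r}\tau_{i_0}\to T_0$. We first locate $\la(i_0)$. By \eqref{eq:upper},
\[
\limsup_N\Pr(\la_1(i_0)>r-C)\le2p^{C+1}T_0 .
\]
For the lower bound, let $\mathcal E$ be the event that $\sigma=s$ and $\la_k(i_0)<r-C'$. For large $N$ all $x_i$ are at most $r-C'$, by \eqref{eq:clock}. On $\mathcal E$, each step $i\le i_0$ therefore contributes at least $c_p\ell_it^{(r-C')/2}$ to the drift in Lemma \ref{lem:step}(b). Summing the drifts, and then using Jensen's inequality and \eqref{eq:upper}, we find
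\[
c_p\tau_{i_0}t^{(r-C')/2}\Pr(\mathcal E)\le\E\Psi(\la(i_0\wedge\sigma))\le k(1+2p\tau_{i_0})^{1/2}.
\]
Thus $\limsup_N\Pr(\la_k(i_0)<r-C')=O_{p,k}(T_0^{-1/2}p^{-C'/2})$.

Now suppose that $y:=\la(i_0)-r$ lies in $[-C',-C]^k$. At each later step we have $q\le p^{C'-r}\ell_i$. These bounds have maximum $o(1)$ and sum $O(1)$. Using Lemma \ref{lem:step}(c) at each step up to time $\sigma$, together with \eqref{eq:scaling}, we can therefore couple so that
\[
\la(i)-r=Y^y\big(p^{-r}(\tau_i-\tau_{i_0})\big)\qquad\text{for all }i_0\le i\le s,
\]
except on an event of probability $o(1)$. The jump rate of $Y^y$ is at most $p^{C'}$. So at a further cost $o(1)$ we have $\la(s^{(a)})-r=Y^y(\chi_a-T_0)$ for all $a$.

By Lemma \ref{lem:limit}, both $Y^y(\chi_a-T_0)$ and $\cY(\chi_a)$ lie between $\cY(\chi_a-T_0)$ and $Y^{[-C]}(\chi_a)$. Hence the total variation distance between the two sides of \eqref{eq:limit} has limit superior at most
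\[
2p^{C+1}T_0+O_{p,k}(T_0^{-1/2}p^{-C'/2})+\sum_a\Pr\big(\cY(\chi_a-T_0)\ne Y^{[-C]}(\chi_a)\big).
\]
Send $C'\to\infty$, then $T_0\to0$, then $C\to\infty$. By Lemma \ref{lem:limit} the bound goes to $0$.
\end{proof}

\section{Large Fourier coefficients}\label{sec:fourier}

For a measure $\mu$ on a finite abelian group $G$, let $\hat\mu(\phi)=\sum_g\mu(g)e^{2\pi i\phi(g)}$, where $\phi\in\hat G=\operatorname{Hom}(G,\mathbb R/\Z)$. A measure which is concentrated on a small subgroup has many large Fourier coefficients. The next result is a converse at exponential scale.

\begin{prop}\label{prop:spectrum}
For any integer $D\ge1$ and $\gamma>0$ there is $\eta>0$ such that the following holds for all large $N$. Let $G$ be an abelian group with $p^DG=0$ and $|G|\le p^{DN}$, and let $\mu$ be a measure on $G$ of mass at most $1$. Suppose that the pushforward of $\mu$ to $G/pG$ gives mass less than $p^{-\gamma N}$ to every subspace of codimension at least $\delta N$. Let
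\[
S=\{\phi\in\hat G:|\hat\mu(\phi)|\ge p^{-\eta N}\}.
\]
Then for any homomorphism $\pi$ from $\hat G$ to a group killed by $p^e$,
\[
|\pi(S)|\le p^{e(\delta N+1)+\gamma N}.
\]
\end{prop}

The idea of passing through a sequence of spectra until their sizes stabilize is taken from \cite{BR}, and the Cauchy--Schwarz step is a lemma of Bourgain (see \cite[Section 4.6]{TV}). We add control of the projection $\pi$, which is what gives the sharp threshold in Theorem \ref{thm:main}.

We use two known results. The \emph{energy} of a finite set $E$ is the number of solutions of $a-b=c-d$ in $E$. By the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, if the energy is at least $|E|^3/\Lambda$ with $\Lambda\ge2$, then some $E'\subset E$ has $|E'|\ge\Lambda^{-O(1)}|E|$ and $|E'+E'|\le\Lambda^{O(1)}|E'|$. By \cite[Theorem 1.1]{GGMT}, in an abelian group killed by $m$, a set with $|E'+E'|\le\Lambda'|E'|$ is covered by $(2\Lambda')^{O(m^3)}$ cosets of a subgroup of size at most $|E'|$. Together they give the following.

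\begin{lemma}\label{lem:pfr}
There is $C_0=C_0(p,D)\ge1$ with the following property. If $E$ is a nonempty finite subset of an abelian group killed by $p^D$, with energy at least $|E|^3/\Lambda$ for some $\Lambda\ge2$, then some coset of a subgroup $H$ with $|H|\le|E|$ contains at least $\Lambda^{-C_0}|E|$ elements of $E$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:spectrum}]
Put $\xi=\gamma/(4C_0)$ and $J=\lceil D/\xi\rceil$. Let $\eta_j=3^j\eta$, where $\eta$ is chosen so that $\eta_J=\xi/2$, and let $S_j=\{\phi:|\hat\mu(\phi)|\ge p^{-\eta_jN}\}$. We may assume that $S=S_0$ is nonempty. For a nonempty set $E\subset\hat G$ put
\[
m(E)=|E|\big/\max_y|E\cap\pi^{-1}(y)|.
\]
We construct nonempty sets $E_j\subset S_j$ for $0\le j\le J$. Let $E_0$ contain one element of $S$ above each point of $\pi(S)$, so that $m(E_0)=|\pi(S)|$.

Given $E_j$, let $\phi,\phi'$ be independent uniform elements of it, and put $\Delta=\phi-\phi'$. Choose complex numbers $c_\phi$ of modulus $1$ with $c_\phi\hat\mu(\phi)=|\hat\mu(\phi)|$. By Cauchy--Schwarz,
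\[
p^{-2\eta_jN}\le\Big|\sum_g\mu(g)\,\E c_\phi e^{2\pi i\phi(g)}\Big|^2\le\sum_g\mu(g)\big|\E c_\phi e^{2\pi i\phi(g)}\big|^2\le\E|\hat\mu(\Delta)| .
\]
Hence $\Pr(\Delta\in S_{j+1})\ge p^{-2\eta_jN}-p^{-3\eta_jN}$. The nonzero values of $\Pr(\Delta=z)$ lie in $[|G|^{-2},1]$, so they fall into $O(N)$ dyadic ranges. For large $N$ there is therefore a set $E_{j+1}\subset S_{j+1}$ on which $\Pr(\Delta=z)$ varies by a factor of at most $2$, and which has probability at least $2p^{-\eta_{j+1}N}$. In particular,
\begin{equation}\label{eq:level}
\Pr(\Delta=z)\ge p^{-\eta_{j+1}N}/|E_{j+1}|\qquad\text{for all }z\in E_{j+1}.
\end{equation}
Each value of $\pi(\Delta)$ has probability at most $1/m(E_j)$, so \eqref{eq:level} gives
\begin{equation}\label{eq:projection}
m(E_{j+1})\ge p^{-\eta_{j+1}N}m(E_j).
\end{equation}

Since $1\le|E_j|\le p^{DN}$, there is some $j<J$ with $|E_{j+1}|\le p^{\xi N}|E_j|$. By \eqref{eq:level}, the energy of this $E_j$ is
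\[
|E_j|^4\sum_z\Pr(\Delta=z)^2\ge|E_j|^4p^{-2\eta_JN}/|E_{j+1}|\ge|E_j|^3p^{-2\xi N}.
\]
Lemma \ref{lem:pfr} gives a subgroup $H\subset\hat G$ with $|H|\le|E_j|$, and a coset $\phi_0+H$ which contains at least $p^{-\gamma N/2}|E_j|$ elements of $E_j$. Since $\eta_1+\dots+\eta_j\le\eta_J\le\gamma/8$, we obtain from \eqref{eq:projection} that
\begin{equation}\label{eq:piH}
|\pi(H)|\ge p^{-\gamma N/2}m(E_j)\ge p^{-\gamma N}|\pi(S)| .
\end{equation}
Moreover,
\[
p^{-\gamma N}\le\frac1{|H|}\sum_{\phi\in\phi_0+H}|\hat\mu(\phi)|^2=\sum_{g-g'\in H^\perp}\mu(g)\mu(g')e^{2\pi i\phi_0(g-g')}\le\max_g\mu(g+H^\perp).
\]
The annihilator of $H^\perp+pG$ is the $p$-torsion of $H$. So the image of $H^\perp$ in $G/pG$ has codimension $\rk H$, the minimal number of generators of $H$. The image of a coset of $H^\perp$ then lies in a subspace of codimension at least $\rk H-1$. Our hypothesis on $\mu$ forces $\rk H<\delta N+1$. Since $|\pi(H)|\le p^{e\rk H}$, the claim follows from \eqref{eq:piH}.
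\end{proof}

\section{From nonconcentration to local limits}\label{sec:main}

The condition $L(\beta)$ enters only through the following observation.

\begin{lemma}\label{lem:left}
If $A_1,\dots,A_i$ are independent and satisfy $L(\beta)$, then $\Pr(\phi\bar A_i\cdots\bar A_1=0)\le ip^{-\beta N}$ for every nonzero $\phi$.
\end{lemma}

\begin{proof}
On this event there is an index $j$ for which $\phi':=\phi\bar A_i\cdots\bar A_{j+1}$ is nonzero and $\phi'\bar A_j=0$. The vector $\phi'$ is independent of $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma=\min(\eps,\beta-\delta)/2$, let $\eta$ be given by Proposition \ref{prop:spectrum} with $D=2$, and let $c=\min(\gamma,\eta)/5$. The probability that some $X(A_i)$ takes a value of probability less than $p^{-2cN}$ is at most $s(N+1)p^{-2cN}=o(1)$. We discard these corank vectors and condition on the coranks as in Section \ref{sec:criterion}. The conditioned factors satisfy $L(\beta-2c)$, $R_1(\delta,\eps-2c)$ and $R_2(\delta,\eps-2c)$.

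Fix $i$ with $x_i\ge1$. Since $\eps-2c>\gamma$, and by \eqref{eq:dominated}, Proposition \ref{prop:spectrum} applies to each of the four measures $\mu_i^{(1)},\mu_i^{(2)},\mu_i^{(3)},\bar\mu_i^{(3)}$. Call a character \emph{large} if the corresponding Fourier coefficient has modulus at least $p^{-\eta N}$. Let $\Sigma_i$ be the set of nonzero $\phi\in\F_p^N$ of any of the following kinds:
\begin{itemize}
\item a large character for $\mu_i^{(1)}$ or for $\bar\mu_i^{(3)}$;
\item one of the two components of a large character for $\mu_i^{(2)}$;
\item the reduction modulo $p$ of a large character for $\mu_i^{(3)}$.
\end{itemize}
We apply the proposition with $e=1$, taking $\pi$ to be reduction modulo $p$ in the last case and the identity otherwise. This gives $|\Sigma_i|\le5p^{(\delta+\gamma)N+1}$.

The sets $\Sigma_i$ are deterministic. By Lemma \ref{lem:left}, the probability that for some $i$ the left kernel of $\bar B_{i-1}$ meets $\Sigma_i$ is at most
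\[
s^2\cdot5p^{(\delta+\gamma)N+1}\cdot p^{-(\beta-2c)N}\le5p^{1+(4c-\gamma)N}=o(1).
\]
Suppose that this does not happen. By Lemma \ref{lem:linalg}(1), no nonzero element of $V_j^\perp$, of $(V_k\times V_k)^\perp$ or of $\tV_k^\perp$ is large for $\mu_i^{(1)}$, $\mu_i^{(2)}$ or $\mu_i^{(3)}$ respectively. Here we use that the Fourier coefficient of $\mu_i^{(3)}$ at $p\phi$ equals that of $\bar\mu_i^{(3)}$ at $\bar\phi$. For any subgroup $V$ we have $\mu(V)=|V^\perp|^{-1}\sum_{\phi\in V^\perp}\hat\mu(\phi)$. Hence, with $\la=\la(i-1)$,
\[
|\mu_i^{(1)}(V_j)-t^{\la_j}|\le p^{-\eta N},\qquad\max\big(\mu_i^{(2)}(V_k\times V_k),\ \mu_i^{(3)}(\tV_k)\big)\le t^{2\la_k}+p^{-\eta N}.
\]
If $\la_1\le r+cN$, then $\la_1\le2cN$. Since $4c<\eta$, step $i$ is then $\theta_N$-regular with $\theta_N=p^{(2c-\eta)N}$. Proposition \ref{prop:criterion}, with $M_N=cN$, completes the proof.
\end{proof}

\section{Exchangeable ensembles and examples}\label{sec:examples}

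The following is a version of Odlyzko's lemma \cite{Od} for random permutations.

\begin{lemma}\label{lem:perm}
Let $\mathbf v$ be an $m$-tuple in $\F_p^N$, all of whose nontrivial linear combinations are $\alpha$-delocalized. Let $\varsigma$ be a uniform permutation of the $N$ coordinates. For any affine subspace $W\subset\F_p^{mN}$ of codimension $h$,
\[
\Pr(\varsigma\mathbf v\in W)\le(N+1)^{p^m}(1-\alpha)^{h/m}.
\]
\end{lemma}

\begin{proof}
View $\mathbf v$ as an $N\times m$ array, and let $\rho$ be the empirical distribution of its rows. Then $\rho$ gives mass at most $1-\alpha$ to each affine hyperplane of $\F_p^m$. The array $\varsigma\mathbf v$ has the law of $N$ iid rows of law $\rho$, conditioned to have empirical distribution $\rho$. This is the most likely of at most $(N+1)^{p^m}$ possible empirical distributions. So it suffices to prove the bound $(1-\alpha)^{h/m}$ for iid rows.

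Put the equations of $W$ in echelon form. There are then at least $h/m$ rows, each of which appears in an equation involving no later row. Given the earlier rows, each such row is confined to an affine hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exch}]
We may assume $\alpha\le1/2$, and write $1-\alpha=p^{-\omega}$ with $0<\omega\le1$. Let $r=\lfloor\log_ps\rfloor$, and pass to a subsequence along which $s/p^r\to\zeta$. Uniform integrability gives the weak law of large numbers, and also $s\Pr(\ell(A)>as)\to0$ for every $a>0$. So the clock condition holds with $\chi_1=\kappa\zeta$.

Condition each factor on the event that $X(A_i)\le r$ and that all its nonzero left and right kernel vectors are $\alpha$-delocalized. This changes the joint law by $o(1)$, and preserves independence and permutation invariance. By Lemma \ref{lem:perm}, the conditioned factors satisfy $R_m(\delta,\omega\delta/2m)$ for all fixed $m,\delta$ and large $N$.

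If $\phi\ne0$ is not $\alpha$-delocalized, then $\Pr(\phi\bar A=0)=0$. Otherwise we apply Lemma \ref{lem:perm} to each of the at most $p^r$ points of the left kernel, and get
\[
\Pr(\phi\bar A=0)=\Pr((\varsigma\phi)\bar A=0)\le p^r(N+1)^pp^{-\omega N}.
\]
Thus $L(\omega/2)$ holds for large $N$ if $c<\omega/2$. For $c$ small enough, Theorem \ref{thm:main} gives convergence to $\cL_{k,t,\kappa\zeta}$ after subtracting $r$. By Lemma \ref{lem:limit}, $\cL_{k,t,\kappa s}-r$, which has the law of $\cL_{k,t,\kappa s/p^r}$, has the same limit. Every subsequence has a further subsequence of the above kind, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
All five ensembles are permutation invariant, and in each the left kernel has the same law as the right kernel. We check the other hypotheses of Theorem \ref{thm:exch}.

The expected number of linearly independent $m$-tuples in $\ker\bar A$ converges to $1$ in case (i) \cite{Wiid}, to $p^{\binom m2}$ in cases (ii) and (iv) \cite{Wsym}, and to $p^{\binom{m+1}2}$ in case (iii) \cite{NW}. In case (v), it converges to $1$ for $m=1$ and is bounded for $m=2$, by the mixing theorems \cite[Theorems 1.5 and 1.6]{Mreg}. The case $m=1$ gives the value of $\kappa$, and the case $m=2$ gives uniform integrability.

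For delocalization in cases (i)--(iv), let $\varrho<1$ be the largest atom modulo $p$ of an entry or edge indicator. We claim that $\Pr(\bar Av=0)\le\varrho^{(N-1)/2}$ for every $v\ne0$. In cases (i)--(iii), choose $j$ with $v_j\ne0$ and reveal the entries of column $j$ last. In case (iv), extend $v$ by $0$ at the deleted vertex, choose a vertex $j$ in a smallest nonempty level set of $v$, and reveal the edges at $j$ last. In each case at least $(N-1)/2$ coordinates of $\bar Av$ are conditionally independent with atoms at most $\varrho$, which proves the claim. The number of vectors which are not $\alpha$-delocalized is at most $p\sum_{j\le\alpha N}\binom Njp^j$. This is at most $\varrho^{-N/4}$ for small $\alpha$ and large $N$, so a union bound suffices.

In case (v) take $\alpha<1/(4d)$. If $v$ equals $a\ne0$ on more than $(1-\alpha)N$ coordinates, then some coordinate of $\bar Av$ equals $da\ne0$. It remains to exclude kernel vectors whose support $I$ has size $1\le j\le\alpha N$. For such a vector, each neighbor of $I$ must be joined to $I$ by at least two edges.

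Reveal the at most $dj$ edges at $I$ one at a time. Call an edge \emph{old} if its other endpoint lies in $I$ or has appeared before. At least $dj/2$ edges must be old. Indeed, at least half of the edges to each vertex outside $I$ are old, and an edge inside $I$ is old and accounts for at most two of the $dj$ incidences. Each edge is old with conditional probability at most $(d+1)j/(N-2j)\le4dj/N$. So the probability that such a kernel vector exists is at most
\[
\sum_{1\le j\le\alpha N}\binom Nj2^{dj}\Big(\frac{4dj}N\Big)^{dj/2}\le\sum_{1\le j\le\alpha N}\Big(C_d\,(j/N)^{d/2-1}\Big)^j=O(N^{1-d/2}),
\]
provided $\alpha$ is small enough.
\end{proof}

\section{The case of invariant factors}\label{sec:inv}

In this section we prove Theorem \ref{thm:inv}. Left-invariant factors may be written as $U_iA_i$ with independent Haar matrices $U_i$. Their partial products have the same singular numbers as those of the right-invariant factors $A_iU_{i-1}$. So we assume right invariance.

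\begin{proof}[Proof of Theorem \ref{thm:inv}(1)]
Conditioning on coranks preserves invariance. The measures $\mu_i^{(1)},\mu_i^{(2)},\mu_i^{(3)}$ are then uniform on nonzero vectors, independent pairs and primitive vectors respectively, and have mass at most $1$. Hence
\[
p^{\la_j}\mu_i^{(1)}(V_j)=\frac{1-t^{N-\la_j}}{1-t^N},\qquad\mu_i^{(2)}(V_k\times V_k)\le t^{2\la_k},\qquad\mu_i^{(3)}(\tV_k)\le\frac{t^{2\la_k}}{1-t^N}.
\]
Proposition \ref{prop:criterion} applies with $M_N=(N-r_N)/2$.
\end{proof}

For the converse we use a multiplicative function of the corank, in the spirit of the spherical functions of \cite[Chapter V]{Mac}. For $0\le m<N$, let $h_m(x)$ be the probability that a uniform subspace of $\F_p^N$ of codimension $m$ meets a fixed $x$-dimensional subspace nontrivially. Then $h_m(x)=1$ for $x>m$, and
\[
1-h_m(x)=\prod_{j=0}^{x-1}\frac{1-p^{j-m}}{1-p^{j-N}}\qquad(x\le m).
\]
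Write $\ell_x=(p^x-1)/(p-1)$. The formula gives
\begin{equation}\label{eq:h}
h_m(x)\asymp_p\min(1,\ell_xt^m),\qquad h_m(x)=\ell_xt^m\big(1+O_p(t^{m-x}+t^{N-m})\big)\quad(x\le m).
\end{equation}
It also gives $1-h_{r+a}(r+y)\to(t^{a-y+1};t)_\infty$ for fixed $a,y\in\Z$. The limit is $0$ when $y>a$.

\begin{proof}[Proof of Theorem \ref{thm:inv}(2)]
Write $X_i=X(A_i)$, and let $V$ be an independent uniform subspace of codimension $m$. The product $\bar B_s$ is injective on $V$ exactly when each $\bar A_i$ is injective on $\bar B_{i-1}V$. By invariance,
\[
\E\big[1-h_m(X(B_s))\big]=\prod_{i\le s}\big(1-\E h_m(X_i)\big).
\]
Take $m=r+a$. The left side converges to $F(a):=\E(t^{a-\mathcal Z+1};t)_\infty$, and $F(a)\to1$ as $a\to\infty$. So $\sum_i\E h_{r+a}(X_i)$ is bounded for some $a$, and hence for each $a$ by \eqref{eq:h}. Our hypothesis and \eqref{eq:h} also give $\max_i\E h_{r+a}(X_i)\to0$. Therefore
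\[
\Phi(a):=-\log F(a)=\lim_N\sum_i\E h_{r+a}(X_i).
\]

The measures $\mathfrak m_N=\sum_i\E[h_r(X_i)\delta_{X_i-r}]$ on the compact set $\Z\cup\{\pm\infty\}$ have bounded mass. Let $\mathfrak m$ be any subsequential limit. By \eqref{eq:h}, the ratio $h_{r+a}(r+y)/h_r(r+y)$ converges, uniformly over $1\le r+y\le N$, to the continuous function
\[
\rho_a(y)=\frac{1-(t^{a-y+1};t)_\infty}{1-(t^{1-y};t)_\infty},\qquad\rho_a(-\infty)=t^a,\qquad\rho_a(+\infty)=1 .
\]
So $\Phi(a)=\int\rho_a\,d\mathfrak m$. Since $\Phi(a)\to0$ as $a\to\infty$, there is no mass at $+\infty$. This proves \eqref{eq:LK}, with $\chi=\mathfrak m(-\infty)$ and $\Pi(y)=\mathfrak m(y)/(1-(t^{1-y};t)_\infty)$. To recover the law of $\mathcal Z$, write
\[
F(a)=(t;t)_\infty\sum_{j\ge0}\frac{\Pr(\mathcal Z=a-j)}{(t;t)_j}.
\]
By Euler's identities, the series $\sum_jz^j/(t;t)_j$ and $\sum_m(-1)^mt^{\binom m2}z^m/(t;t)_m$ are reciprocal. Convolving $F$ with the coefficients of the second gives the stated formula.

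The clock condition implies that $\mathcal Z$ has the law of $\cL^{(1)}_{t,\chi_1}$, by part (1). Conversely, suppose that $\mathcal Z$ has this law. The function $\Phi$ depends only on the law of $\mathcal Z$, so we may compute it using $\lfloor\chi_1p^r\rfloor$ invariant factors of corank $1$. This gives $\Phi(a)=\chi_1t^a$. On the other hand, dominated convergence in \eqref{eq:LK} gives $p^a\Phi(a)\to\chi$ as $a\to-\infty$. Hence $\chi=\chi_1$ and $\Pi=0$.

Thus $\mathfrak m_N\to\chi_1\delta_{-\infty}$ along the full sequence. By \eqref{eq:h}, for $C_N\to\infty$ slowly enough we have
\[
\sum_i\Pr(X_i>r-C_N)\to0,\qquad p^{-r}\sum_i\E[\ell(A_i);X_i\le r-C_N]\to\chi_1 .
\]
The truncated sum $p^{-r}\sum_i\ell(A_i)\mathbf 1(X_i\le r-C_N)$ has variance $O(p^{-C_N})$. The clock condition follows from Chebyshev's inequality.
\end{proof}

\section{Finitely many factors}\label{sec:free}

\begin{proof}[Proof of Theorem \ref{thm:free}]
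Condition on the vectors $(\SN(A_i)'_j)_{j\le k}$. By tightness it suffices to treat fixed values of these vectors, each of probability at least $1/N$. The bounds in Definition \ref{def:nc} then lose at most a factor $N$, and the coranks of all partial products are bounded.

Consider one step, with $A=A_i$ and $B=A_{i-1}\cdots A_1$. Let $\nu_1,\dots,\nu_x$ and $\nu^*_1,\dots,\nu^*_y$ be the positive singular numbers of $A$ and $B$, truncated at $k$. Smith normal form gives columns $u_a\in\ker_{\nu_a}A$, depending only on $A$, and rows $\phi_b$ with $\phi_bB=0\bmod p^{\nu^*_b}$, depending only on $B$, with the following properties. Each family is independent modulo $p$. For $j\le k$, the group $\ker_jA$ is the direct sum of the cyclic groups generated by $p^{\max(j-\nu_a,0)}u_a$, and $\im_jB$ is cut out by the equations $\phi_bz=0\bmod p^{\min(j,\nu_b^*)}$.

It follows that the sizes of the groups $\ker_jA\cap\im_jB$ are determined by $\nu$, $\nu^*$ and the array
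\[
g_{ab}=\phi_bu_a\bmod p^{\min(\nu_a,\nu_b^*)} .
\]
By the proof of Lemma \ref{lem:linalg}, so is $(\SN(AB)'_j)_{j\le k}$. We claim that, outside an event of probability $o(1)$, the conditional law of $g$ given $A_1,\dots,A_{i-1}$ is within $o(1)$ of uniform.

We may assume $x\ge1$. Let $\mu$ be the law of $(u_a)_{a\le x}$ on $G=\prod_a(\Z/p^{\nu_a})^N$. Its pushforward modulo $p$ is at most $|\GL_x(\F_p)|$ times the law of the kernel $x$-frame. Apply Proposition \ref{prop:spectrum} with $D=kx$, $\delta=\beta/4k$, $e=k$, $\pi$ the identity, and $\gamma\le\beta/4$ small. We obtain a deterministic set $S$, of size at most $p^{\beta N/2+k}$, outside of which $|\hat\mu|<p^{-\eta N}$.

A nontrivial character of $g$ is given by numbers $c_{ab}\in p^{-\min(\nu_a,\nu_b^*)}\Z/\Z$, not all zero. Its conditional expectation is $\hat\mu(\psi)$, where $\psi=(\psi_a)_a$ and $\psi_a=\sum_bc_{ab}\phi_b$. Each $\psi_a$ satisfies $\psi_aB=0$, and some $\psi_a$ is nonzero. Take the first nonzero one and multiply it by the power of $p$ which leaves an element of order $p$. This gives a nonzero vector in the left kernel of $\bar B$, which is a function of $\psi$ alone. By Lemma \ref{lem:left}, the probability that some nontrivial character has $\psi\in S$ is therefore at most $|S|\,sNp^{-\beta N}=o(1)$. Since $g$ ranges over a group of bounded size, the claim follows by Fourier inversion.

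Thus the vectors $(\SN(A_i\cdots A_1)'_j)_{j\le k}$, for $i\le s$, are within $o(1)$ of a Markov chain whose transitions depend only on the conditioned values. The matrices $A_iU_i$ have the same singular numbers as the $A_i$. They also satisfy the same hypotheses, as one sees by conditioning on $U_i$. So they lead to the same Markov chain, and this completes the proof.
\end{proof}

\end{document}
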